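\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[$\Q$-smoothing of $\Q$-Fano 3-folds]
{A short proof of the $\Q$-smoothing theorem for $\Q$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45; Secondary 14B07}
\keywords{$\Q$-Fano 3-folds, $\Q$-smoothings, logarithmic vector fields}

\begin{abstract}
Sano proved that a $\Q$-Fano 3-fold has unobstructed deformations, and that it has a $\Q$-smoothing if its terminal singularities are ordinary. We deduce both statements from one Mayer--Vietoris sequence. The non-vanishing theorem of Namikawa and Steenbrink is replaced by a direct computation with logarithmic vector fields, and the $\Q$-smoothing is obtained in a single step. The method also gives Sano's theorem on Du Val elephants.
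\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over $\C$ and use the analytic topology.

\subsection{Background and results}

\begin{defn}
A \emph{$\Q$-Fano 3-fold} is a normal projective 3-fold $X$ with terminal singularities and ample $-K_X$. A \emph{$\Q$-smoothing} of $X$ is a proper flat family over a disc with central fibre $X$, whose other fibres have only isolated quotient singularities.
\end{defn}

By Reid \cite{YPG} and Mori \cite{Mori}, the index one cover of a 3-fold terminal singularity is a hypersurface in $\C^4$ whose equation is semi-invariant under the Galois group. The singularity is \emph{ordinary} if the equation can be taken invariant. This excludes only the family $cAx/4$.

Alt{\i}nok, Brown and Reid \cite[4.8.3]{ABR} conjectured that $\Q$-smoothings always exist. Namikawa \cite{NamFano} settled the Gorenstein case, and Minagawa \cite{Min} the case of Fano index one. Our aim is a short proof of the main theorem of Sano's paper \cite{Sano}.

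\begin{thm}[{\cite[Theorem 1.5]{Sano}}]\label{main}
If all singularities of a $\Q$-Fano $3$-fold $X$ are ordinary, then $X$ admits a $\Q$-smoothing.
\end{thm}

The following result is needed on the way, and we prove it as well.

\begin{thm}[{\cite[Theorem 1.7]{Sano}}]\label{unobs}
Every $\Q$-Fano $3$-fold $X$ has a smooth Kuranishi space $\Def(X)$.
\end{thm}

The proofs of these two theorems end with Section \ref{mainproof}. The rest of the paper is a supplement. It recovers the statement \cite[Theorem 3.5]{Sano} on arbitrary terminal points, and the following theorem on anticanonical divisors (elephants).

\begin{thm}[{\cite[Theorem 1.9]{Sano}}]\label{elephant}
Suppose that a $\Q$-Fano $3$-fold $X$ has a divisor $D\in|{-}K_X|$ with at worst Du Val singularities. Then $D$ extends to a family of divisors $D_t\in|{-}K_{X_t}|$ in a $\Q$-smoothing of $X$, in such a way that for $t\ne0$ the pair $D_t\subset X_t$ has the form
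\[
\tfrac1r(a,-a)\subset\tfrac1r(1,a,-a),\qquad r\ge1,\quad \gcd(a,r)=1,
\]
at every point of $D_t$.
\end{thm}

In \cite{Sano}, Theorems \ref{unobs} and \ref{main} have separate proofs. For the first, the obstruction is written as a 2-extension, twisted by the canonical sheaf and extended over the singular points. It is then killed using Serre duality, a Lefschetz theorem for local complete intersections, and a comparison of $H^1(\Omega^1)$ with the Picard group. Later proofs use $T^1$-lifting or the canonical covering stack \cite{SanoWeak}. The second proof combines Steenbrink's vanishing theorem, the Namikawa--Steenbrink non-vanishing theorem \cite[Theorem 1.1]{NS}, the blow-down map for deformations, and an induction over strata of the local Kuranishi spaces.

For Gorenstein varieties the argument has since been shortened and generalised. Friedman and Laza \cite{FL} replace the induction by a first order criterion, and Tenie \cite{Tenie} obtains unobstructedness from a Nakano-type vanishing for Du Bois complexes. Their smoothing theorems for 3-folds still need the local non-vanishing, in the form that an isolated 3-fold hypersurface singularity is not $1$-rational. That input comes from the mixed Hodge theory of the singularity.

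\subsection{Outline of the proofs}
We keep the cyclic cover $Y\to X$ of \cite{Sano} and the sheaf $\cF$ used there on a resolution $\tilde Y$, a construction modelled on \cite{NamFano,Min}. Steenbrink's theorem gives $H^2(\tilde Y,\cF)=0$. We place this zero in the Mayer--Vietoris sequence for the smooth locus and a neighbourhood of the exceptional divisor.

The terms to the right of the zero show that obstructions are detected near the singular points, where they vanish. This proves Theorem \ref{unobs} with no further global input.

The terms to the left show that local first order deformations globalise, up to errors that extend to the resolution. The main new step is Lemma \ref{local}: such an error changes the equation $f$ of an index one cover by a function with no constant term. We prove it by applying a cocycle of vector fields to the four coordinate functions and using relative Kawamata--Viehweg vanishing. Thus the constant term of the deformation $f+t$ survives globalisation. As in \cite[Lemma 1.9]{FL}, this is enough to smooth the cover.

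\section{Unobstructedness of deformations}

\subsection{Preliminaries on deformations}\label{prelim}
This subsection recalls standard material; compare \cite{Schl}, \cite[12.1.8]{KM} and \cite[Proposition 3.1]{NamTop}. Compact complex spaces and isolated singularities have semi-universal deformations \cite{Gr1,Gr2}.

Let $X$ be a $\Q$-Fano 3-fold, $\Sigma=\Sing X$ and $X'=X\setminus\Sigma$. The points $p\in\Sigma$ have small disjoint neighbourhoods
\[
U_p=V_p/G_p,\qquad V_p=(f=0)\subset\mathbb{B}.
\]
Here $\mathbb{B}\subset\C^4$ is a ball about $0$, the space $V_p$ is the index one cover, the cyclic group $G_p$ acts diagonally, and $f$ is semi-invariant. Put $U_p'=U_p\setminus\{p\}$ and $V_p'=V_p\setminus\{0\}$. The map $V_p'\to U_p'$ is an unramified covering of manifolds. Writing $\Theta$ for tangent sheaves, we therefore have
\[
H^i(U_p',\Theta)=H^i(V_p',\Theta)^{G_p}.
\]

Let $W$ be one of $X,U_p,V_p$, and let $j\colon W'\to W$ be the inclusion. As $W$ is Cohen--Macaulay of dimension $3$, we have $j_*\cO_{W'}=\cO_W$ and $R^1j_*\cO_{W'}=0$. By induction on length, restriction and $j_*$ are then inverse equivalences between the deformations of $W$ and of $W'$ over any Artin local $\C$-algebra. Since $W'$ is a manifold, its first order deformations form $H^1(W',\Theta)$. The obstruction to lifting a deformation along a surjection $\tilde A\to A$ of Artin local algebras with kernel $\C$ lies in $H^2(W',\Theta)$, and it is compatible with restriction to open subsets.

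\begin{lem}\label{locunobs}
The deformations of $U_p'$ are unobstructed.
\end{lem}

\begin{proof}
A deformation of $U_p'$ over $A$ pulls back to an equivariant deformation of $V_p'$, which extends to one of $V_p$. Since $V_p$ is Stein, the coordinates lift, and by averaging they lift to semi-invariant functions. These embed the deformation in $\mathbb{B}\times\Spec A$. By flatness its ideal is generated by a lift $f_A$ of $f$, which we may also take semi-invariant. Any semi-invariant lift of $f_A$ over $\tilde A$ gives the required lifting.
\end{proof}

Write $V=V_p$ and $f_i=\partial f/\partial x_i$. On $V'$ there is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\Theta_{V'}
\xrightarrow{\ \theta\mapsto(\theta(x_i))\ }\cO_{V'}^{\oplus4}
\xrightarrow{\ (c_i)\mapsto\sum c_if_i\ }\cO_{V'}\longrightarrow0.
\end{equation}
We have $H^0(V',\cO)=\cO(V)$ and $H^1(V',\cO)=0$. Hence the connecting map
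\[
\delta\colon\cO(V)\longrightarrow H^1(V',\Theta)
\]
is surjective with kernel $(f_1,\dots,f_4)$. With a suitable sign convention, $\delta(h)$ is the class of the deformation $f+\varepsilon h=0$.

Choose functions $h_j$ with the same character as $f$ such that the $\delta(h_j)$ form a basis of $H^1(U_p',\Theta)$. The family $(f+\sum s_jh_j=0)/G_p$ has a smooth base and a bijective Kodaira--Spencer map, so it is the semi-universal deformation of the germ $(X,p)$. Thus every deformation of $X$ is, near $p$, the quotient of a family $\mathcal V_p$ of hypersurfaces. Over a disc this family is
\begin{equation}\label{family}
\mathcal V_p=\bigl(f(x)+t\,k(x,t)=0\bigr),
\end{equation}
and its Kodaira--Spencer class is $\delta(k(x,0))$.

\subsection{A Mayer--Vietoris sequence}\label{mv}
We use the following form of Akizuki--Nakano vanishing, due to Guill\'en, Navarro Aznar, Puerta and Steenbrink.

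\begin{thm}[{\cite{St}, \cite[Theorem 7.30(a)]{PS}}]\label{steenbrink}
Let $L$ be an ample line bundle on a projective variety $Y$ of dimension $n$, and let $Q\subsetneq Y$ be a closed subset containing $\Sing Y$. Let $\nu\colon\tilde Y\to Y$ be a resolution which is an isomorphism over $Y\setminus Q$, such that $E=\nu^{-1}(Q)_{\rm red}$ is a simple normal crossing divisor. Then
\[
H^b\bigl(\tilde Y,\Omega^a_{\tilde Y}(\log E)(-E)\otimes\nu^*L\bigr)=0
\quad\text{for } a+b>n.
\]
\end{thm}

For $m$ large and divisible, choose a smooth $B\in|{-}mK_X|$ disjoint from $\Sigma$. It defines a cyclic cover
\[
\pi\colon Y=\Spec\bigoplus_{i=0}^{m-1}\cO_X(iK_X)\longrightarrow X
\]
with group $G=\mathbb Z_m$. The open set $Y'=\pi^{-1}(X')$ is smooth. After shrinking $U_p$, the preimage $\pi^{-1}(U_p)$ is a disjoint union of copies of $V_p$, each with stabiliser $G_p$. We identify $V_p$ with one of them. The sheaf $L=\cO_Y(-\pi^*K_X)$ is an ample $G$-linearised line bundle, and $L|_{V_p}=\omega_{V_p}^{-1}$.

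Blow up the finite set $\pi^{-1}(\Sigma)$, and then take an equivariant log resolution which leaves $Y'$ unchanged. Call the composite $\nu\colon\tilde Y\to Y$. Let $E$ be its reduced exceptional divisor, and set
\[
K_\nu=K_{\tilde Y}-\nu^*K_Y,\qquad
\cF=\Omega^2_{\tilde Y}(\log E)(-E)\otimes\nu^*L.
\]

We need two descriptions of $\cF$. First, an invariant holomorphic form on $Y'$ is the pull-back of a holomorphic form on $X'$, as one sees from the local model $w\mapsto w^m$ along $B$. Hence
\begin{equation}\label{away}
\bigl(\pi_*(\cF|_{Y'})\bigr)^G=\Omega^2_{X'}\otimes\omega_{X'}^{-1}=\Theta_{X'}.
\end{equation}
Second, contraction identifies $\Theta_{\tilde Y}(-\log E)\otimes\omega_{\tilde Y}(E)$ with $\Omega^2_{\tilde Y}(\log E)$. So on $\tilde V_p=\nu^{-1}(V_p)$ we have
\begin{equation}\label{near}
\cF|_{\tilde V_p}=\Theta_{\tilde V_p}(-\log E)(K_\nu).
\end{equation}
The two identifications agree on $V_p'$. Define
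\[
N_p=\Image\Bigl(H^1\bigl(\tilde V_p,\Theta(-\log E)(K_\nu)\bigr)\longrightarrow H^1(V_p',\Theta)\Bigr).
\]

\begin{prop}\label{global}
Let $X$ be a $\Q$-Fano $3$-fold.
\begin{enumerate}
\item[(i)] The restriction $H^2(X',\Theta)\to\bigoplus_{p\in\Sigma}H^2(U_p',\Theta)$ is injective.
\item[(ii)] Given $\xi_p\in H^1(U_p',\Theta)$ for each $p\in\Sigma$, there is $\eta\in H^1(X',\Theta)$ with $\eta|_{U_p'}-\xi_p\in N_p$ for all $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $\tilde Y$ by $Y'$ and $M=(\pi\nu)^{-1}(\bigcup_pU_p)$, and put $M'=Y'\cap M$. Theorem \ref{steenbrink} gives $H^2(\tilde Y,\cF)=0$, so the Mayer--Vietoris sequence reads
\begin{multline*}
H^1(Y',\cF)\oplus H^1(M,\cF)\to H^1(M',\cF)\to0\\
\to H^2(Y',\cF)\oplus H^2(M,\cF)\to H^2(M',\cF).
\end{multline*}
Taking $G$-invariants preserves exactness. By \eqref{away}, it turns $H^i(Y',\cF)$ into $H^i(X',\Theta)$ and $H^i(M',\cF)$ into $\bigoplus_pH^i(U_p',\Theta)$. The second line now gives (i). The first line and \eqref{near} give (ii).
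\end{proof}

\subsection{Proof of Theorem \ref{unobs}}
Consider a deformation of $X$ over $A$ and a surjection $\tilde A\to A$ with kernel $\C$. The obstruction to lifting it is a class in $H^2(X',\Theta)$. By Lemma \ref{locunobs}, this class restricts to zero on every $U_p'$. By Proposition \ref{global}(i), it is zero. \qed

\section{$\Q$-smoothing in the ordinary case}

\subsection{Deformations that extend to a resolution}
Fix $p\in\Sigma$, write $V=V_p$ and $\tilde V=\tilde V_p$, and let $\mathfrak m\subset\cO(V)$ be the ideal of the origin.

\begin{lem}\label{local}
If $V$ is singular, then $N_p\subset\delta(\mathfrak m)$.
\end{lem}

\begin{proof}
Since $\nu$ factors through the blow-up of the origin, the functions $x_1,\dots,x_4$ generate an invertible ideal $\cO_{\tilde V}(-Z)$, with $Z$ supported on $E$. Since $V$ is singular, each $f_i$ lies in $\mathfrak m$ and so is a section of $\cO(-Z)$.

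\smallskip
\noindent\emph{Step 1: every section of $\cO(K_\nu-2Z)$ on $\tilde V$ belongs to $\mathfrak m$.}

The exceptional set of the blow-up is a surface in $\mathbb P^3$. So some component $E_0$ of $E$ has a two-dimensional image under $[x_1:\dots:x_4]$. Let $v$ denote the order along $E_0$, and put $e=v(Z)$. After renumbering, $v(x_1)=e$, and $x_2/x_1$ and $x_3/x_1$ are local coordinates on $E_0$ at a general point. Then
\[
dx_1\wedge dx_2\wedge dx_3=x_1^2\,dx_1\wedge d(x_2/x_1)\wedge d(x_3/x_1)
\]
has order exactly $3e-1$ along $E_0$. This form is $f_4$ times a generator of $\omega_V$. Therefore
\[
v(K_\nu)=3e-1-v(f_4)\le 2e-1.
\]
A section $h$ of $\cO(K_\nu-2Z)$ is holomorphic on $V'$, hence on $V$ by normality. It satisfies $v(h)\ge2e-v(K_\nu)>0$, so $h(0)=0$.

\smallskip
\noindent\emph{Step 2: every element of $N_p$ is $\delta(h)$ for such a section $h$.}

Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM} says that $R^1\nu_*(\omega_{\tilde Y}\otimes P)=0$ for every $\nu$-nef line bundle $P$. Here $-Z$ is $\nu$-nef, $\omega_V$ is trivial and $V$ is Stein. Thus
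\begin{equation}\label{kv}
H^1\bigl(\tilde V,\cO(K_\nu-Z)\bigr)=0.
\end{equation}

Let $(\theta_{ab})$ be a \v Cech $1$-cocycle of $\Theta(-\log E)(K_\nu)$ on $\tilde V$. Logarithmic vector fields preserve the ideal $\cO(-Z)$. So, for each $i$, the functions $\theta_{ab}(x_i)$ form a cocycle of $\cO(K_\nu-Z)$. By \eqref{kv} there are local sections $c_{i,a}$ of this sheaf with
\[
\theta_{ab}(x_i)=c_{i,b}-c_{i,a}.
\]
Because $\sum_if_i\,\theta_{ab}(x_i)=\theta_{ab}(f)=0$, the functions $\sum_if_i\,c_{i,a}$ glue to a global section $h$ of $\cO(K_\nu-2Z)$. On $V'$, the vectors $(c_{i,a})_i$ are local lifts of $h$ in \eqref{normal}, and their differences are the $\theta_{ab}$. This means that the restriction of $(\theta_{ab})$ to $V'$ represents $\delta(h)$.
\end{proof}

The estimate in Step 1 is an easy relative of the known bounds for minimal discrepancies of hypersurfaces \cite{Mar,Mas}.

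\subsection{Proof of Theorem \ref{main}}\label{mainproof}
If $V_p$ is singular, put $\xi_p=\delta(1)$. This class lies in $H^1(U_p',\Theta)$ because $f$ is invariant. If $V_p$ is smooth, put $\xi_p=0$. Let $\eta$ be given by Proposition \ref{global}(ii). By Theorem \ref{unobs}, $\eta$ is the Kodaira--Spencer class of a deformation $\mathcal X\to\Delta$ over a disc. Near $p$ this deformation is $\mathcal V_p/G_p$, with $\mathcal V_p$ as in \eqref{family}.

Suppose that $V_p$ is singular. By Lemma \ref{local},
\[
\delta\bigl(k(x,0)-1\bigr)\in N_p\subset\delta(\mathfrak m).
\]
As $\Ker\delta\subset\mathfrak m$, we get $k(0,0)=1$. Hence $\mathcal V_p$ is smooth at the origin. A holomorphic function on a manifold is locally constant on its critical set. Applying this to $t$, we see that near the origin the fibres of $\mathcal V_p$ over $t\ne0$ are smooth. The same holds trivially if $V_p$ is smooth.

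So, for small $t\neq 0$, the fibre $X_t$ has only quotient singularities in fixed disjoint Stein neighbourhoods of the points $p$ in $\mathcal X$. By properness it is smooth elsewhere. Its singular locus is a compact analytic subset of a Stein space, hence finite. After shrinking $\Delta$, the family is a $\Q$-smoothing. \qed

\subsection{A supplement on arbitrary terminal points}
From now on we also use the following openness properties.

\begin{fact}\label{open}
For $s\in\Def(X)$ near the origin, $X_s$ is a $\Q$-Fano $3$-fold \cite[Chapter VI]{Nak}, and the Kuranishi family is versal at $s$ \cite{Bin}.
\end{fact}

The space $N_p$ does not depend on the resolution, because $R\nu_*\Omega^2(\log E)(-E)$ does not \cite[Example 7.25]{PS}. The inclusion $H^1(U_p',\Theta)\subset N_p$ says exactly that the coboundary map $\phi_{U_p}$ of \cite{Sano} is zero. So the next statement is \cite[Theorem 3.5]{Sano}. The argument by simultaneous resolution goes back to \cite{NS}; see also \cite{Imagi}.

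\begin{prop}
Any $\Q$-Fano $3$-fold $X$ has a deformation over a disc such that $H^1(U_q',\Theta)\subset N_q$ for all $t\ne0$ and all $q\in\Sing X_t$.
\end{prop}

\begin{proof}
The relative singular locus of each family $\mathcal V_p\to\Def(X)$ is finite over $\Def(X)$. Take a log resolution of $\mathcal V_p$ and this locus which is an isomorphism elsewhere. Its exceptional divisor is proper over $\Def(X)$. By Sard's theorem, these resolutions and all strata of their exceptional divisors are smooth over the complement of a proper analytic subset $R\subset\Def(X)$.

Let $s\notin R$ and $q\in\Sing X_s$. The Kodaira--Spencer class of any tangent vector at $s$, pulled back to $V_q'$, extends to $H^1(\tilde V_q,\Theta(-\log E))$. It therefore lies in $N_q$, since $K_\nu\ge0$. By Fact \ref{open}, these Kodaira--Spencer classes exhaust $H^1(X_s',\Theta)$. Proposition \ref{global}(ii) for $X_s$ now gives the inclusion. Take a disc through the origin which meets $R$ nowhere else.
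\end{proof}

By \cite{SanoII}, the only non-quotient point with this property is
\[
(x^2+y^2+z^3+u^2=0)/\mathbb Z_4(1,3,2,1).
\]
We do not prove the conjecture of \cite{ABR} for general $X$ with such points.

\section{$\Q$-smoothing with a Du Val elephant}

Let $D\in|{-}K_X|$ have Du Val singularities. In this section we enlarge $\Sigma$ to $\Sing X\cup\Sing D$ and keep the notation of Section \ref{prelim}. Put $D'=D\cap X'$ and $D_p'=D\cap U_p'$.

\subsection{Prescribing the deformation of the elephant}

\begin{prop}\label{logglobal}
Let $\xi_p\in H^1(U_p',\Theta(-\log D))$ be given for each $p\in\Sigma\cap D$. Then some $\eta\in H^1(X',\Theta(-\log D))$ has the same image as $\xi_p$ in $H^1(D_p',\Theta_{D'})$ for all these $p$.
\end{prop}

\begin{proof}
Let $\mu\colon\tilde X\to X$ be a log resolution of $(X,D)$ which dominates the blow-up of $\Sigma$ and is an isomorphism over $X'$. Let $\Gamma$ and $F$ be the reduced preimages of $D$ and of $\Sigma\setminus D$. The spectral sequence
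\[
H^b\bigl(\tilde X,\Omega^a(\log(\Gamma+F))(-F)\bigr)\Longrightarrow H^{a+b}(\tilde X\setminus\Gamma,F;\C)
\]
degenerates at $E_1$ by Deligne's theory (see \cite[Theorem 3.2]{EV}). In degree $4$ its abutment is $H^4(X\setminus D,\C)$, which vanishes because $X\setminus D$ is affine of dimension $3$. Hence
\[
H^2(\tilde X,\mathcal G)=0,\qquad \mathcal G=\Omega^2(\log(\Gamma+F))(-F).
\]

A rational $3$-form with divisor $-D$ identifies $\mathcal G|_{X'}$ with $\Theta_{X'}(-\log D)$. Its residue identifies $\Omega^1_{D'}$ with $\Theta_{D'}$. Up to sign, the residue map then becomes the restriction of vector fields to $D'$.

The Mayer--Vietoris sequence gives $\eta$ such that each $\eta|_{U_p'}-\xi_p$ extends to $H^1(\mu^{-1}(U_p),\mathcal G)$. The residue of this class therefore extends to $H^1(\tilde D_p,\Omega^1(\log C))$, where $\tilde D_p$ is the strict transform of $D\cap U_p$ and $C$ is its reduced exceptional curve. This last group vanishes for any log resolution of a Stein neighbourhood of a rational surface singularity \cite{MOP}.
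\end{proof}

\subsection{Proof of Theorem \ref{elephant}}

\noindent\emph{Step 1: a family of pairs over a smooth base.}
On the Kuranishi family, the relative anticanonical sheaf is near each $p$ an eigensheaf of $\cO_{\mathcal V_p}$. So it is flat, with fibres $\cO(-K_{X_s})$. The higher cohomology of $\cO(-K_X)$ vanishes by the Kawamata--Viehweg theorem. Hence the spaces $H^0(X_s,\cO(-K_{X_s}))$ form a vector bundle on $\Def(X)$. Let $T$ be a small neighbourhood, in its total space, of a section defining $D$. Then $T$ is smooth and carries a family of pairs $(X_\tau,D_\tau)$.

The Kodaira--Spencer map of this family surjects onto $H^1(X',\Theta(-\log D))$. Indeed, its composite with the map to $H^1(X',\Theta)$ is surjective. The kernel of the latter map comes from $H^0(D',\cO_{D'}(D))$, which is a quotient of $H^0(X,\cO(D))$ because $H^1(X',\cO)=H^1(X,\cO)=0$.

\smallskip
\noindent\emph{Step 2: smoothing the covers of $D$.}
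For $p\in\Sigma\cap D$, let $S_p\subset V_p$ be the preimage of $D$. It is a normal Cartier divisor, unramified over $D_p'$, so it is smooth or Du Val. Suppose it is singular, and embed it equivariantly as $(g=0)\subset\C^3$. By the list of cyclic covers between Du Val singularities \cite[(4.10)]{YPG}, we may assume that one of the following holds:
\begin{enumerate}
\item[(a)] $g$ is invariant;
\item[(b)] $g=x^2+y^2+z^{2n+1}$ with $n\ge1$, and $G_p=\mathbb Z_4$ acts with weights $(1,3,2)$.
\end{enumerate}
Put $\beta=1$ in case (a) and $\beta=z$ in case (b). As in Lemma \ref{locunobs}, the equivariant deformation $g+\varepsilon\beta=0$ can be realised by semi-invariant perturbations of the two equations of $S_p\subset V_p\subset\mathbb B$. It is thus induced by a class $\xi_p\in H^1(U_p',\Theta(-\log D))$. If $S_p$ is smooth, put $\xi_p=0$.

Take $\eta$ from Proposition \ref{logglobal}, and a disc in $T$ with class $\eta$. The disc deforms a singular $S_p$ to $g_t=g+t\,k(x,y,z,t)=0$, where $k$ has the character of $g$. To first order this agrees with $g+\varepsilon\beta=0$ away from the origin, and hence everywhere because $S_p$ has depth $2$. So
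\[
k|_{t=0}\equiv\beta \pmod{(g,g_x,g_y,g_z)}.
\]
In case (a), the fibres over small $t\neq 0$ are smooth as in Section \ref{mainproof}. In case (b), $g_t$ is invariant under $(x,y)\mapsto(-x,-y)$ and has nondegenerate Hessian in $(x,y)$. By the implicit function theorem, its critical points lie on the line $x=y=0$. On that line $g_t=z(z^{2n}+t\cdot\text{unit})$, which has simple zeros for small $t\ne0$. Again the fibres are smooth.

\smallskip
\noindent\emph{Step 3: conclusion.}
We have found $\tau\in T$ for which all $S_{p,\tau}$ are smooth. Each $V_{p,\tau}$ is then smooth along its Cartier divisor $S_{p,\tau}$, and $X_\tau$ is Gorenstein away from $D_\tau$. Thus $X_\tau$ has only ordinary singularities, and Section \ref{mainproof} smooths its index one covers. By Fact \ref{open}, this deformation is induced from $\Def(X)$. It lifts to a disc through $\tau$, since $T\to\Def(X)$ is a submersion.

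Consequently, at some point of $T$ all the deformed $V_p$ and $S_p$ are smooth. The points where this fails form an analytic subset, because the relative singular loci are finite over $T$. Choose a disc through the base point of $T$ which meets this subset nowhere else. It defines a $\Q$-smoothing.

Finally, let $\mathbb Z_r$ be the stabiliser of a point of $S_{p,t}$ with $t\ne0$. Its nontrivial elements have isolated fixed points on $V_{p,t}$, as they do on $V_p$. So its three weights are prime to $r$. It preserves the residue $2$-form on $S_{p,t}$, so the two weights along $S_{p,t}$ add up to zero. For a suitable generator, the pair has the form $\frac1r(a,-a)\subset\frac1r(1,a,-a)$. \qed

\begin{thebibliography}{99}

\bibitem{ABR} S. Alt{\i}nok, G. Brown, M. Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. 314 (2002), 25--53.

\bibitem{Bin} J. Bingener, \emph{Offenheit der Versalit\"at in der analytischen Geometrie}, Math. Z. 173 (1980), 241--281.

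\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FL} R. Friedman, R. Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, arXiv:2203.04823.

\bibitem{Gr1} H. Grauert, \emph{\"Uber die Deformation isolierter Singularit\"aten analytischer Mengen}, Invent. Math. 15 (1972), 171--198.

\bibitem{Gr2} H. Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. 25 (1974), 107--142.

\bibitem{Imagi} Y. Imagi, \emph{Deformations of compact Calabi--Yau and Fano varieties with isolated singularities}, arXiv:2609.00758.

\bibitem{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.

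\bibitem{Mar} D. Markushevich, \emph{Minimal discrepancy for a terminal cDV singularity is 1}, J. Math. Sci. Univ. Tokyo 3 (1996), 445--456.

\bibitem{Mas} V. Masek, \emph{Minimal discrepancies of hypersurface singularities}, arXiv:alg-geom/9711034.

\bibitem{Min} T. Minagawa, \emph{Deformations of $\Q$-Calabi--Yau 3-folds and $\Q$-Fano 3-folds of Fano index 1}, J. Math. Sci. Univ. Tokyo 6 (1999), 397--414.

\bibitem{Mori} S. Mori, \emph{On 3-dimensional terminal singularities}, Nagoya Math. J. 98 (1985), 43--66.

\bibitem{MOP} M. Musta\c{t}\u{a}, S. Olano, M. Popa, \emph{Local vanishing and Hodge filtration for rational singularities}, J. Inst. Math. Jussieu 19 (2020), 801--819.

\bibitem{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem{NamTop} Y. Namikawa, \emph{On deformations of Calabi--Yau 3-folds with terminal singularities}, Topology 33 (1994), 429--446.

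\bibitem{NamFano} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997), 307--324.

\bibitem{NS} Y. Namikawa, J. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995), 403--419.

\bibitem{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{YPG} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem{Sano} T. Sano, \emph{On deformations of $\Q$-Fano threefolds}, J. Algebraic Geom. 25 (2016), 141--176; arXiv:1203.6323.

\bibitem{SanoII} T. Sano, \emph{On deformations of $\Q$-Fano threefolds II}, arXiv:1403.0212.

\bibitem{SanoWeak} T. Sano, \emph{Deformations of weak $\Q$-Fano 3-folds}, arXiv:1512.09209.

\bibitem{Schl} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971), 17--26.

\bibitem{St} J. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985), 330--341.

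\bibitem{Tenie} A. Tenie, \emph{Global smoothing of singular Fano and Calabi--Yau varieties}, arXiv:2602.07615.

\end{thebibliography}

\end{document}
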